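\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{Extensions and Limits of Spectra in Banach Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Banach algebra has a norm-preserving and spectrum-preserving extension in which the spectrum function is as discontinuous as possible at every point: a compact subset of $\sigma(z)$ is a limit of spectra of elements tending to $z$ if and only if it meets every component of $\sigma(z)$ and contains every $\lambda$ for which $\lambda-z$ is invertible on one side only. R. Brits produced discontinuities, in an extension, at perturbations of elements whose spectra separate the plane. Our result needs no perturbation, and replaces the separation hypothesis by a necessary and sufficient condition. We also give Brits's theorems on inessential perturbations a sharp form. As applications we find the points of spectral continuity among the operators on $c_0$ and $l^p$, $1<p<\infty$, and the $C^*$-algebras on which the spectrum is continuous.
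\end{abstract}
\parindent 0mm

\maketitle

\section{Introduction}
Throughout, $A$ and $Y$ are complex Banach algebras with a unit $\mathbf 1$ of norm one; they need not be semisimple. We write $\sigma(z)$ and $\rho(z)$ for the spectrum and the resolvent set of $z\in A$, and $\sigma^\pm(z)$ for the set of those $\lambda$ for which $\lambda-z$ is invertible on exactly one side. Call a compact set $K\subset\mathbb C$ a \emph{limit spectrum} at $z$ if there is a sequence $z_n\to z$ in $A$ with $\sigma(z_n)\to K$ in the Hausdorff metric. The spectrum function is continuous at $z$ precisely when $\sigma(z)$ is the only limit spectrum there. Every limit spectrum satisfies
\begin{equation}\label{R:1}
\sigma^\pm(z)\subseteq K\subseteq\sigma(z),\qquad K\text{ meets every component of }\sigma(z).
\end{equation}
The second inclusion is upper semi-continuity \cite[Theorem 3.4.2]{aup91}. The condition on components follows from Newburgh's Theorem \cite{new51}, \cite[Theorem 3.4.4]{aup91}, by which an open set containing a component of $\sigma(z)$ meets the spectra of all elements near $z$. For the first inclusion, note that if $vw=\mathbf 1$ and invertible elements $w_n$ tend to $w$, then $vw_n$ is eventually invertible, so that $v$ and $w$ are invertible; the other side is similar.

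\medskip
Starting from an example of Aupetit \cite{aup77}, Brits \cite{bri18} found a general source of discontinuity. A \emph{hole} of $\sigma(x)$ is a bounded component of $\rho(x)$, and a two-sided ideal is \emph{inessential} if the spectra of its elements have no non-zero accumulation points. Brits proves that if $A$ is semisimple, $a$ lies in the socle, and $\sigma(x+a)$ contains a hole of $\sigma(x)$, then the spectrum is discontinuous at $x+a$ \cite[Theorem 2.1]{bri18}. He then enlarges a given semisimple algebra $Y$ by an inessential ideal $I$ in such a way that $x+I$ contains a point of discontinuity whenever $x\in Y$ and $\sigma(x)$ has a hole \cite[Theorem 2.2]{bri18}. This leaves open whether the hole is needed, and whether a discontinuity can be produced at $x$ itself.

\medskip
On Hilbert space much more is known. Conway and Morrel \cite{conmor79} determined the points of spectral continuity by means of the approximation theorem of Apostol and Morrel \cite{apomor77}. Murphy \cite{mur81} characterized the compact sets which force continuity at every element, of every Banach algebra, having that set as spectrum. For any other compact set this yields some algebra and some element at which continuity fails, but neither can be prescribed. For Burlando's conditions for continuity in Banach algebras and in algebras of Banach space operators see \cite{bur88,bur94}.

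\medskip
By an \emph{extension} of $Y$ we mean a Banach algebra containing $Y$ isometrically as a subalgebra with the same unit. Our main result, Theorem~\ref{T:main}, says that every $Y$ has a spectrum-preserving extension $A$ in which, at every $z\in A$, \emph{every} compact set satisfying \eqref{R:1} is a limit spectrum. By \eqref{R:1} no extension can have more. In particular we find exactly which elements of $Y$ can be made into points of discontinuity (Corollary~\ref{C:1}).

\medskip
We first settle, in Section 2, what inessential ideals can do. Brits's criterion holds for all of them, it has a converse, and it fails for slightly larger ideals; moreover the hole is indispensable in his extension theorem. Section 3 develops a second criterion, which needs no hole, and proves the main result. Section 4 treats two settings where no extension is required. The continuous dual of a Banach space $X$ is $X'$, its algebra of operators is $\mathcal L(X)$, and $B(c,r)$ is an open disk. For $K\subset\mathbb C$ we write $\acc K$ for the set of accumulation points, and $K_r=\{\lambda:\dist(\lambda,K)<r\}$.

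\section{Inessential perturbations}

By upper semi-continuity, the spectrum is discontinuous at $z$ if and only if there are a sequence $z_n\to z$ and an open disk which meets $\sigma(z)$ but no $\sigma(z_n)$. Like Brits we rely on the factorization
\begin{equation}\label{R:2}
\lambda-x-a=(\lambda-x)\bigl(\mathbf 1-(\lambda-x)^{-1}a\bigr),\qquad\lambda\in\rho(x),
\end{equation}
and on the Scarcity Principle \cite[Theorem 3.4.25]{aup91}: if $g$ is analytic on a domain and each $\sigma(g(\lambda))$ is finite, then, off a closed discrete set, $\sigma(g(\lambda))$ has a constant number of points and these are locally holomorphic functions of $\lambda$.

\begin{theorem}\label{T:1} Let $I$ be an inessential ideal of $A$ and let $z\in A$.
\begin{itemize}
\item[(a)] Suppose $z=x+a$ with $a\in I$, and $\lambda_0\in\acc\sigma(z)\setminus\sigma(x)$. Then $\lambda_0$ lies in a hole $H$ of $\sigma(x)$ with $H\subset\sigma(z)$, and some open disk in $H$ misses $\sigma(x+ta)$ for all $t\neq1$ near $1$. In particular the spectrum is discontinuous at $z$.
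\item[(b)] Suppose $I$ is closed and proper, and the spectrum function of $A/I$ is continuous at $z+I$. If the spectrum is discontinuous at $z$, then there are $x$, $a$ and $\lambda_0$ as in \textup{(a)}.
\end{itemize}
\end{theorem}

\begin{proof} (a) Put $f(\lambda)=(\lambda-x)^{-1}a\in I$. Choose $0<s<1$ such that the circle $|\zeta-1|=s$ misses $\sigma(f(\lambda_0))$. It then misses $\sigma(f(\lambda))$ for all $\lambda$ in a disk $D_0\subset\rho(x)$ about $\lambda_0$. The function
\[g(\lambda)=\frac1{2\pi i}\int_{|\zeta-1|=s}\zeta(\zeta-f(\lambda))^{-1}\,d\zeta\]
is analytic on $D_0$, and the non-zero part of $\sigma(g(\lambda))$ is the finite set $\sigma(f(\lambda))\cap B(1,s)$. Let $E\subset D_0$ be the exceptional set of the Scarcity Principle. The function $F(\lambda)=\prod_{\zeta\in\sigma(g(\lambda))}(1-\zeta)$ is bounded and holomorphic on $D_0\setminus E$, so it extends holomorphically to $D_0$. By \eqref{R:2} its zeros in $D_0\setminus E$ are the points of $\sigma(z)$ in that set. These accumulate at $\lambda_0$, so $F=0$ and $D_0\subset\sigma(z)$. Thus $\rho(x)\cap\acc\sigma(z)$ is open and closed in $\rho(x)$. Being bounded, it is a union of holes.

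On a disk in $D_0\setminus E$, label the distinct points of $\sigma(g(\lambda))$ holomorphically. Since $F=0$, one of these functions is identically $1$, and the others omit the value $1$. On a relatively compact smaller disk $D$ the others are bounded away from $1$. Hence there is $s'>0$ with $\sigma(f(\lambda))\cap B(1,s')=\{1\}$ for all $\lambda\in D$. By \eqref{R:2}, $D$ misses $\sigma(x+ta)$ when $0<|t^{-1}-1|<s'$.

(b) Take $z_n\to z$ and a disk $D$ which contains a point $\mu\in\sigma(z)$ and misses every $\sigma(z_n)$. Newburgh's Theorem gives $\mu\in\acc\sigma(z)$. Since $D$ misses every $\sigma(z_n+I)$, it misses $\sigma(z+I)$, so $\mu-z$ has an inverse $v$ modulo $I$. For large $n$ the element $b=\mathbf 1+(z-z_n)v$ is invertible, and $b(\mu-z)\equiv\mu-z_n$ modulo $I$. Then $x=\mu-b^{-1}(\mu-z_n)$ satisfies $z-x\in I$ and $\mu\notin\sigma(x)$.
\end{proof}

Filling a hole no longer forces discontinuity if the spectra in the ideal are allowed finitely many accumulation points:

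\begin{example} Let $A$ be the $C^*$-algebra of norm convergent sequences $b=(b_n)$ in $\mathcal L(l^2(\mathbb Z))$, and write $b_\infty=\lim b_n$. Then $\sigma(b)=\bigcup_{n\le\infty}\sigma(b_n)$. The sequences of bounded rank form an ideal $J$, and for $b\in J$ the set $\acc\sigma(b)$ lies in the finite set $\sigma(b_\infty)$. Let $Ue_k=e_{k+1}$ be the bilateral shift, let $x=(U,U,\dots)$, and let $(\lambda_n)$ be dense in $B(0,1)$. Define $a\in J$ by
\[a_n\xi=\phi_n(\xi)e_0,\qquad\phi_n(\xi)=-\xi_{-1}+(\xi_{-2}-\lambda_n\xi_{-1})/n.\]
Then $\phi_n((\lambda-U)^{-1}e_0)$ equals $1+(\lambda_n-\lambda)/n$ for $|\lambda|<1$, and $0$ for $|\lambda|>1$. By \eqref{R:2}, $\lambda_n$ is the only point of $\sigma(U+a_n)$ off the unit circle, and $\sigma(x+a)$ is the closed unit disk. So the hole of $\sigma(x)$ is filled. But Newburgh's Theorem, applied in the $n$th coordinate, puts $\lambda_n$ in every limit spectrum at $x+a$. Hence the spectrum is continuous at $x+a$.
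\end{example}

Brits's extension of $Y$ is the $l^1$ sum $A=Y\oplus I$, where $I$ is the closure of the finite rank operators on $Y$ and $y\in Y$ multiplies elements of $I$ as the left multiplication operator $L_y$ does. If $S\in I$ and $0\ne\lambda\notin\sigma_{\mathcal L(Y)}(S)$, then $(\lambda-S)^{-1}\in\lambda^{-1}+I$, so $I$ is inessential in $A$. Spectra of elements of $Y$ are preserved, since $Y$ is both a subalgebra and a quotient of $A$. Recall that the analytic capacity $\gamma(K)$ of a compact set is the supremum of $|\lim_{\zeta\to\infty}\zeta f(\zeta)|$ over the holomorphic functions $f$ on the unbounded component of $\mathbb C\setminus K$ with $|f|\le1$ and $f(\infty)=0$.

\begin{theorem}\label{T:2} Let $A=Y\oplus I$ be as above and let $x\in Y$.
\begin{itemize}
\item[(a)] If $\sigma(x)$ separates the plane, there is a rank one operator $a\in I$ with $\|a\|\le\gamma(\sigma(x))$ such that $\sigma(x+a)$ contains all the holes of $\sigma(x)$.
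\item[(b)] The coset $x+I$ contains a point of spectral discontinuity if and only if $\sigma(x)$ separates the plane or $x$ is already a point of discontinuity in $Y$. This condition remains necessary in any extension which is the direct sum of $Y$ and a closed inessential ideal.
\end{itemize}
\end{theorem}

\begin{proof} (a) Let $f(\zeta)=\sum\alpha_k(\lambda_k-\zeta)^{-1}$ be a finite sum with each $\lambda_k$ in a hole. By the Maximum Principle, $|f|\le\max_{\sigma(x)}|f|\le\|f(x)\|$ on the unbounded component of $\rho(x)$. Hence $|\sum\alpha_k|\le\gamma(\sigma(x))\|f(x)\|$. The Hahn--Banach Theorem gives $\phi\in Y'$ with $\|\phi\|\le\gamma(\sigma(x))$ and $\phi((\lambda-x)^{-1})=1$ for every $\lambda$ in every hole. Put $a(y)=\phi(y)\mathbf 1$. Each such $\lambda$ is an eigenvalue of $L_x+a$, with eigenvector $(\lambda-x)^{-1}$. Since $y+S\mapsto L_y+S$ is a unital homomorphism, $\lambda\in\sigma(x+a)$.

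(b) Sufficiency follows from (a), Theorem~\ref{T:1}(a), and the preservation of spectra. Conversely, let $x$ be a point of continuity in $Y\cong A/I$, and let $z\in x+I$ be a point of discontinuity. By Theorem~\ref{T:1}(b) there are $x'\in x+I$ and $\lambda_0\in\acc\sigma(z)\setminus\sigma(x')$. As $\sigma(x)=\sigma(x+I)\subseteq\sigma(x')$, Theorem~\ref{T:1}(a) places $\lambda_0$ in a hole of $\sigma(x)$.
\end{proof}

The bound in (a) is attained when $x$ is a unitary whose spectrum is the unit circle: the capacity is $1$, and $x+a$ is invertible whenever $\|a\|<1$.

\section{Discontinuity without perturbation}

Our plan is the one familiar from Hilbert space \cite{afv74,apomor77}: create eigenvalues of infinite multiplicity, and use them to displace the rest of the spectrum. In place of normal operators we use rational approximation, together with the representation of an operator function as a corner of a resolvent. Such representations belong to linearization theory \cite{gkl78}; Hansmann \cite{han26} has recently used them to prescribe spectra under rank one perturbations.

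Up to and including Theorem~\ref{T:3}, $X$ is a non-zero Banach space isometric to $l^p(X)$ for some $1\le p<\infty$, or to $c_0(X)$. Direct sums carry the corresponding norm, so each $X^n$ is isometric to $X$.

\begin{lemma}\label{L:1} Let $g$ be an $\mathcal L(X)$-valued rational function with $g(\infty)=0$, whose poles lie in a non-empty finite set $\Pi\subset B(c,r)$. Suppose $\eta>0$ and $\|g\|\le\eta$ on $\partial B(c,r)$. Then there are $n\ge1$ and operators $Q\in\mathcal L(X^n)$, $C_1:X\to X^n$, $C_2:X^n\to X$ with
\[g(\lambda)=C_2(\lambda-Q)^{-1}C_1,\quad\sigma(Q)\subseteq\Pi,\quad\|Q-c\|\le5r,\quad\|C_1\|,\|C_2\|\le\sqrt{2r\eta}.\]
\end{lemma}

\begin{proof} Choose $\mu_1,\dots,\mu_n\in\Pi$, with repetitions, so that $q_ng$ is a polynomial, where $q_k(\lambda)=\prod_{i\le k}(\lambda-\mu_i)$ and $q_0=1$. Its degree is less than $n$, so $g=\sum_{k=1}^nG_k/q_k$ with $G_k\in\mathcal L(X)$. The function $q_{k-1}/q_l$ is a polynomial for $l<k$ and is $O(\lambda^{-2})$ at infinity for $l>k$. Therefore
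\[G_k=\frac1{2\pi i}\int_{\partial B(c,r)}q_{k-1}(\lambda)g(\lambda)\,d\lambda,\qquad\|G_k\|\le r\eta(2r)^{k-1}.\]
Let $Q$ be the matrix with diagonal $\mu_1,\dots,\mu_n$, with $4r$ just below the diagonal, and with zeros elsewhere. Let $C_1$ be the inclusion of the first coordinate. The $k$th entry of $(\lambda-Q)^{-1}C_1$ is $(4r)^{k-1}/q_k(\lambda)$. So we may take for $C_2$ the row with entries $(4r)^{1-k}G_k$, which has norm at most $2r\eta$. Finally multiply $C_1$, and divide $C_2$, by $\sqrt{2r\eta}$.
\end{proof}

The lemma will be used through the Schur complement: for $\lambda\notin\sigma(Q)$,
\begin{equation}\label{R:3}
\lambda-\begin{pmatrix}S&C_2\\C_1&Q\end{pmatrix}\text{ is invertible}\iff\lambda-S-C_2(\lambda-Q)^{-1}C_1\text{ is invertible}.
\end{equation}
Given $c_1,\dots,c_m\in\mathbb C$ with $m\ge1$, we always write $N=c_1\oplus\dots\oplus c_m\in\mathcal L(X^m)$.

\begin{lemma}\label{L:2} Let $T\in\mathcal L(X)$, let $K\subset\mathbb C$ be compact and let $r>0$. Put $D_j=B(c_j,r)$. Suppose that $O=K_r\cup D_1\cup\dots\cup D_m$ contains $\sigma(T)$, and that every component of $O$ meets $K$. Then there is $S\in\mathcal L(X\oplus X^m)$ with
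\[\|S-T\oplus N\|\le21r,\qquad\{c_1,\dots,c_m\}\cap K_r\subseteq\sigma(S)\subset K_{3r}.\]
\end{lemma}

\begin{proof} Call an operator \emph{admissible} if its distance from some operator $T\oplus N\oplus Q_1\oplus\dots\oplus Q_k$, $k\ge0$, is less than $r$, where each $Q_i$ acts on a finite power of $X$ and is within $20r$ of one of the scalars $c_j$. Admissibility survives the addition of another such summand, and also sufficiently small perturbations. Collecting the summands which belong to the same $c_j$, we see that an admissible operator is isometrically similar to an operator within $21r$ of $T\oplus N$. It suffices to find an admissible operator with spectrum in $K_{3r}$, since the scalars $c_j\in K_r$ may then be added as summands. We first cut the spectrum into small pieces and then carry the pieces to $K$.

\medskip
\emph{Cutting.} Put $T_0=T\oplus N$, so that $\sigma(T_0)\subset O$. Let $\mathcal G$ be the path component of the identity in the invertible group of $\mathcal L(X\oplus X^m)$. Then $\lambda-T_0\in\mathcal G$ for every $\lambda\in\rho(T_0)$, by the usual infinite repetition argument (compare \cite{kui65}). Indeed, $\lambda-N$ is joined to the identity by invertible diagonal operators. With $W=\lambda-T$, both $W\oplus W^{-1}$ and $W^{-1}\oplus W$ are joined to the identity by the standard rotation. Writing $X^m$ as an infinite sum of copies of $X$, we may therefore join $W\oplus1$ to
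\[W\oplus(W^{-1}\oplus W)\oplus\cdots=(W\oplus W^{-1})\oplus(W\oplus W^{-1})\oplus\cdots,\]
and this to the identity.

Let $\Omega=\bigcup D_j$ and $V=\mathbb C\setminus O$. Tile the plane by a grid of closed squares of side $r/2$. Let $L$ be the union of the finitely many closed edges which meet $\Omega$ and miss $K_r$. We claim that some admissible $S_1$ has no spectrum in $L\cup V$.

The set $L\cap\sigma(T_0)$ is a compact subset of $\Omega$. So we may subdivide $L$ into closed segments such that those meeting $\sigma(T_0)$ lie in $\Omega$. Define a continuous $G:L\to\mathcal G$ as follows. At a vertex $\lambda$, let $G(\lambda)$ be $\lambda-T_0$ if this is invertible, and the identity otherwise. On segments missing $\sigma(T_0)$ put $G(\lambda)=\lambda-T_0$. On each remaining segment let $G$ be any path in $\mathcal G$ with the prescribed ends. Then $\lambda-T_0-G(\lambda)$ vanishes off a compact subset of $L\cap\Omega$, and a partition of unity gives
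\[\lambda-T_0-G(\lambda)=f_1(\lambda)+\dots+f_m(\lambda),\qquad\lambda\in L,\]
where $f_j$ is continuous and has compact support in $L\cap D_j$.

Extend $f_j$ by zero to the compact subset $M_j=L\cup(\widehat{\mathbb C}\setminus D_j)$ of the Riemann sphere. The complement $D_j\setminus L$ of $M_j$ has finitely many components. By Mergelyan's Theorem \cite[II, \S10]{gam69}, a scalar function which is continuous on $M_j$ and holomorphic in its interior is therefore a uniform limit of rational functions with poles off $M_j$. This applies to every continuous scalar function supported in $L\cap D_j$, since such a function vanishes on the interior of $M_j$. Now $f_j$ is a uniform limit of finite sums of such functions with operator coefficients. So for every $\eta>0$ there is a rational $g_j$, with poles in $D_j\setminus L$, such that $\|g_j-f_j\|\le\eta$ on $M_j$. Approximating to within $\eta/2$ and subtracting a constant, we may assume $g_j(\infty)=0$.

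The function $\lambda-T_0-\sum g_j(\lambda)$ is within $m\eta$ of $G(\lambda)$ on $L$, and within $m\eta$ of $\lambda-T_0$ on $V$. The inverses of these two functions are bounded on $L$ and on $V$ respectively. Hence for small $\eta$ it is invertible throughout $L\cup V$. Also $\|g_j\|\le\eta$ on $\partial D_j$. Apply Lemma~\ref{L:1} to each $g_j$, on the space $X\oplus X^m$, and assemble the resulting operators into a direct sum $Q$, a column $C_1$ and a row $C_2$. Then $\sigma(Q)\subset\Omega\setminus L$. For small $\eta$ the operator $S_1=\left(\begin{smallmatrix}T_0&C_2\\C_1&Q\end{smallmatrix}\right)$ is admissible, and the claim follows from \eqref{R:3}.

A square which misses $K_r$ has its boundary in $L\cup V$. If it also meets $\sigma(S_1)\subset O$, then it meets some $D_j$ and lies in $B(c_j,2r)$. A square which meets $K_r$ lies in $K_{2r}$. By the Riesz decomposition, the space of $S_1$ is thus a finite direct sum of closed invariant subspaces, on each of which the spectrum lies either in $K_{2r}$ or in one of the disks $B(c_j,2r)$.

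\medskip
\emph{Moving.} Let $S$ be admissible, let its space be the direct sum of closed invariant subspaces $X_0$ and $X_1$, and suppose $W=S|X_1$ has spectrum in $B(c_j,4r)$. We claim that, after a summand $X^n$ is added to the space, there is an admissible $S'$ which agrees with $S$ on $X_0$, leaves $X_1\oplus X^n$ invariant, and has its spectrum on the latter space in $B(c_j,r)$.

By translation assume $c_j=0$. For $\lambda\neq0$ put
\[h_k(\lambda)=\lambda\exp\Bigl(-\sum_{i=1}^k\frac{W^i}{i\lambda^i}\Bigr).\]
The function $\lambda-W-h_k(\lambda)$ is holomorphic on $\widehat{\mathbb C}\setminus\{0\}$ and vanishes at infinity. It tends to zero uniformly on $|\lambda|=4r$ as $k\to\infty$, because the spectral radius of $W$ is less than $4r$. For fixed $k$, its Laurent series converges uniformly on $|\lambda|\ge r$, and $h_k(\lambda)^{-1}$ is bounded there. Let $\eta>0$. Taking first $k$ large and then a long partial sum of this series, we get a polynomial $g$ in $1/\lambda$, without constant term, such that $\|g\|\le\eta$ on $|\lambda|=4r$ and $\lambda-W-g(\lambda)$ is invertible for $|\lambda|\ge r$.

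Let $P$ be the projection onto $X_1$ along $X_0$. Apply Lemma~\ref{L:1} to $g(\lambda)P$, with the disk $B(0,4r)$ and $\Pi=\{0\}$, and put
\[S'=\begin{pmatrix}S&PC_2\\C_1P&Q\end{pmatrix}.\]
Here $\|Q\|\le20r$ and $P$ does not depend on $\eta$, so $S'$ is admissible for small $\eta$. The claim follows from \eqref{R:3}, applied on $X_1\oplus X^n$.

Since every component of $O$ meets $K$, each $c_j$ begins a finite chain of centres in which consecutive members are less than $2r$ apart and the last member lies in $K_{2r}$. Take a summand of $S_1$ with spectrum in $B(c_j,2r)$, and apply the last claim at each centre of the chain in turn. This replaces the summand by one with spectrum in $K_{3r}$ and leaves the others unchanged. Treating the finitely many summands one after another completes the proof.
\end{proof}

It remains to find the summand $N$ inside $T$. Call a set $\Gamma\subseteq\sigma(T)$ \emph{free} for $T$ if, for all $c_1,\dots,c_m\in\Gamma$, all compact $V\subset\rho(T)$ and all $\eta>0$, there are contractions $e,u:X^m\to X$ and $\psi,\phi:X\to X^m$ such that
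\begin{equation}\label{R:4}
\begin{gathered}
\psi e=\phi u=1,\qquad\phi e=\psi u=0,\\
\|Te-eN\|\le\eta,\qquad\|\phi T-N\phi\|\le\eta,\qquad\|\psi(\lambda-T)^{-1}u\|\le\eta\quad(\lambda\in V).
\end{gathered}
\end{equation}
Our second criterion says that free points can be removed from the spectrum whenever Newburgh's Theorem permits it.

\begin{theorem}\label{T:3} Let $\Gamma$ be free for $T\in\mathcal L(X)$. Let $K$ be a compact set which meets every component of $\sigma(T)$, with $\sigma(T)\setminus\Gamma\subseteq K\subseteq\sigma(T)$. Then there is a limit spectrum $K'$ at $T$ with $K\cap\Gamma\subseteq K'\subseteq K$.
\end{theorem}

\begin{proof} If $\Gamma=\emptyset$ take $K'=\sigma(T)$. Otherwise let $0<\delta<1$ and $r=\delta^3$. Cover $\Gamma$ by disks $B(c_j,r)$ with $c_1,\dots,c_m\in\Gamma$, and form $O$ as in Lemma~\ref{L:2}. Then $\sigma(T)\subset O$. Each component of $O$ contains a point, hence a component, of $\sigma(T)$, and so meets $K$. Take contractions as in \eqref{R:4} for $V=\{\lambda\notin O:|\lambda|\le3\|T\|+1\}$ and for a number $\eta\le\delta/6$ to be chosen. Define
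\[T_1=T+(eN-Te)\psi+u(N\phi-\phi T)(1-e\psi),\qquad T_2=T_1+\delta u(N\psi-\psi T_1).\]
Then $\|T_1-T\|\le3\eta$, $T_1e=eN$ and $\phi T_1=N\phi$. With $\theta=\psi+\delta^{-1}\phi$ it follows that
\begin{equation}\label{R:5}
T_2e=eN,\qquad\theta T_2=N\theta,\qquad\theta e=1,\qquad\|\theta\|\le2/\delta.
\end{equation}

Put $v=\delta(N\psi-\psi T)$. Then $\|T_2-T-uv\|\le6\eta$ and $\|v\|\le2\delta\|T\|$, whence $\|T_2-T\|\le(2\|T\|+1)\delta$ and $\|T_2\|\le3\|T\|+1$. For $\lambda\in V$ write $R=(\lambda-T)^{-1}$. From $TR=\lambda R-1$ and $\psi u=0$ we get $vRu=\delta(N-\lambda)\psi Ru$. Consequently
\[\|(R(T_2-T))^2\|\le C\eta\qquad(\lambda\in V),\]
where $C$ depends only on $T$ and $V$. Choose $\eta$ with $C\eta<1$. By \eqref{R:2}, $\sigma(T_2)$ misses $V$, and so $\sigma(T_2)\subset O$.

Since $X^2$ is isometric to $X$, there is a surjective isometry $w:X^m\oplus X^m\to X^m$ with $w(N\oplus N)=Nw$. Define $J:X\oplus X^m\to X$ by
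\[J(\xi,\zeta)=(1-e\theta)\xi+ew(\theta\xi,\zeta).\]
Its inverse sends $\xi$ to $((1-e\theta)\xi+e\zeta_1,\zeta_2)$, where $(\zeta_1,\zeta_2)=w^{-1}\theta\xi$. By \eqref{R:5} we have $J(T_2\oplus N)=T_2J$, $\|J\|\le6/\delta$ and $\|J^{-1}\|\le8/\delta$.

Apply Lemma~\ref{L:2} to $T_2$ to obtain $S$, and put $S_\delta=JSJ^{-1}$. Then
\[\|S_\delta-T\|\le48\delta^{-2}\cdot21r+(2\|T\|+1)\delta=(2\|T\|+1009)\delta.\]
Moreover $\sigma(S_\delta)\subset K_{3r}$. Each point of $K\cap\Gamma$ lies in some $B(c_j,r)$, and then $c_j\in K_r$, so that $c_j\in\sigma(S_\delta)$. Now let $\delta\to0$ along a sequence for which the sets $\sigma(S_\delta)$ converge.
\end{proof}

We can now construct the extension.

\begin{theorem}\label{T:main} Every Banach algebra $Y$ has an extension $A$ with the following properties:
\begin{itemize}
\item[(a)] The left and right spectra of each $x\in Y$, hence also $\sigma(x)$ and $\sigma^\pm(x)$, are the same in $A$ as in $Y$.
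\item[(b)] $A$ is simple, and $A$ is separable if $Y$ is.
\item[(c)] For every $z\in A$, the limit spectra at $z$ are exactly the compact sets $K$ with $\sigma^\pm(z)\subseteq K\subseteq\sigma(z)$ which meet every component of $\sigma(z)$.
\end{itemize}
\end{theorem}

\begin{proof} We first find an extension $\mathcal L(X)$ which satisfies (a), and satisfies (c) for $z\in Y$. Let $E$ be the $l^1$ sum $Y\oplus Y'$ and let $\xi_0=(\mathbf 1,0)$. The formula $\pi(y)(b,f)=(yb,f(\,\cdot\,y))$ defines an isometric unital homomorphism $\pi:Y\to\mathcal L(E)$. If $y$ is not left invertible, then $\dist(\mathbf 1,Yy)=1$. So some $f\in Y'$ of norm one vanishes on $Yy$, and $\pi(y)(0,f)=0$. If $y$ is not right invertible, then $\dist(\mathbf 1,yY)=1$. So some $\beta\in E'$ with $\|\beta\|=\beta(\xi_0)=1$ vanishes on the range of $\pi(y)$.

Embed each projective tensor power $E^{\widehat\otimes n}$ in the next by $\zeta\mapsto\zeta\otimes\xi_0$, and let $F$ be the completion of the union. Each $E^{\widehat\otimes n}$ is the range of a contractive projection on $F$, obtained by applying a norming functional of $\xi_0$ to the later factors. Hence the spaces $E\widehat\otimes E^{\widehat\otimes n}=E^{\widehat\otimes(n+1)}$ lie isometrically in $E\widehat\otimes F$, with dense union, and $E\widehat\otimes F$ is isometric to $F$. Put $X=l^1(F)$. Then $X$ is isometric to $l^1(X)$ and to $E\widehat\otimes X=l^1(E\widehat\otimes F)$.

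Fix an identification $X=E\widehat\otimes X$ and identify $y\in Y$ with $\pi(y)\otimes1$. This makes $\mathcal L(X)$ an extension of $Y$. It satisfies (a), because $\pi(y)\otimes1$ is not injective if $y$ has no left inverse, and is not surjective if $y$ has no right inverse. For later use, observe that for $0\ne y\in Y$ there are $b,c\in\mathcal L(X)$ with
\begin{equation}\label{R:6}
byc=\mathbf 1,\qquad\|b\|\,\|c\|\le1/\|y\|.
\end{equation}
Namely, take $c\zeta=\xi_0\otimes\zeta$ and $b(\xi\otimes\zeta)=\alpha(\xi)\zeta$, where $\alpha\in E'$ has norm $1/\|y\|$ and $\alpha(\pi(y)\xi_0)=1$.

Let $x\in Y$. We show that $\Gamma=\sigma(x)\setminus\sigma^\pm(x)$ is free for $x$. If $c_1,\dots,c_m\in\Gamma$, then $c_j-x$ is invertible on neither side. So there are $\xi_j\in E$ and $\alpha_j,\beta_j\in E'$, all of norm one, with
\[\pi(x)\xi_j=c_j\xi_j,\qquad\beta_j\pi(x)=c_j\beta_j,\qquad\alpha_j(\xi_j)=\beta_j(\xi_0)=1.\]
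Write the second factor of $E\widehat\otimes X$ as $X^{2m}$, with coordinate injections $i_k$ and projections $p_k$. Define contractions by
\begin{align*}
e(\zeta_1,\dots,\zeta_m)&=\sum_j\xi_j\otimes i_j\zeta_j,&\psi(\xi\otimes\zeta)&=(\alpha_j(\xi)p_j\zeta)_{j=1}^m,\\
u(\zeta_1,\dots,\zeta_m)&=\sum_j\xi_0\otimes i_{m+j}\zeta_j,&\phi(\xi\otimes\zeta)&=(\beta_j(\xi)p_{m+j}\zeta)_{j=1}^m.
\end{align*}
Since $x$ and its resolvents act on the first factor only, \eqref{R:4} holds with $\eta=0$. If $K$ satisfies \eqref{R:1} for $x$, Theorem~\ref{T:3} gives a limit spectrum $K'$ with $K\cap\Gamma\subseteq K'\subseteq K$. As every limit spectrum contains $\sigma^\pm(x)$, we have $K'=K$.

\medskip
Next we iterate over the countable ordinals. Put $A_0=Y$, let $A_{\nu+1}$ be the extension of $A_\nu$ just constructed, and at a limit ordinal take the completion of the union. No element acquires a one-sided inverse at a limit stage: if $vy=\mathbf 1$ with $y$ in an earlier algebra, then $\|v'y-\mathbf 1\|<1$ for some $v'$ in an earlier algebra, and similarly on the other side. By induction, all the inclusions preserve left and right spectra. Let $\widetilde A=\bigcup_{\nu<\omega_1}A_\nu$. Every sequence in $\widetilde A$ lies in a single $A_\nu$, so $\widetilde A$ is complete. It satisfies (a). For an element of $A_\nu$, the elements required by (c) and by \eqref{R:6} exist in $A_{\nu+1}$. Thus $\widetilde A$ is simple and satisfies (c). If $Y$ is not separable take $A=\widetilde A$.

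\medskip
If $Y$ is separable, fix a countable base for the space of non-empty compact subsets of $\mathbb C$. Choose increasing countable unital $\mathbb Q(i)$-subalgebras $R_n$ of $\widetilde A$, starting with a dense subalgebra $R_0$ of $Y$. For each $y\in R_n$, each rational $s>0$ and each basic open set $\mathcal U$, include in $R_{n+1}$ each of the following that exists in $\widetilde A$:
\begin{itemize}
\item a left inverse of $y$ of norm less than $s$, and likewise a right inverse;
\item a pair $b,c$ satisfying \eqref{R:6};
\item an element $w$ with $\|w-y\|<s$ and $\sigma(w)\in\mathcal U$.
\end{itemize}
Let $A$ be the closure of $R=\bigcup R_n$, and let $z\in A$. If $z$ is left invertible in $\widetilde A$, then all $y\in R$ near $z$ have left inverses $v\in R$ of uniformly bounded norm. For $y$ close enough, $\|vz-\mathbf 1\|<1$, so $z$ is left invertible in $A$. The right side is similar. Hence left and right spectra in $A$ and $\widetilde A$ agree, which gives (a). If $z\ne0$, take $y\in R$ with $\|z-y\|<\|y\|$; then $bzc$ is invertible in $A$, which gives (b). Finally let $K$ satisfy \eqref{R:1}, let $\mathcal U\ni K$ be basic and let $s>0$ be rational. Take $y\in R$ with $\|y-z\|<s$. By (c) for $\widetilde A$ an element $w$ of the third kind exists, so $R$ contains one. It satisfies $\|w-z\|<2s$ and $\sigma(w)\in\mathcal U$. This gives (c).
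\end{proof}

\begin{corollary}\label{C:1} For $x\in Y$ the following are equivalent:
\begin{itemize}
\item[(a)] The spectrum is discontinuous at $x$ in some spectrum-preserving extension of $Y$.
\item[(b)] The spectrum is discontinuous at $x$ in the algebra $A$ of Theorem~\ref{T:main}.
\item[(c)] Some open disk meets $\sigma(x)$, misses $\sigma^\pm(x)$, and contains no component of $\sigma(x)$.
\end{itemize}
\end{corollary}

\begin{proof} If $D$ is a disk as in (c), then $\sigma(x)\setminus D$ is a limit spectrum in $A$. So (c) implies (b), which implies (a). Assume (a), and let $K\ne\sigma(x)$ be a limit spectrum in the given extension. A spectrum-preserving extension can only enlarge $\sigma^\pm(x)$. So by \eqref{R:1} any disk which meets $\sigma(x)$ and misses $K$ satisfies (c).
\end{proof}

\begin{example} Let $Y=C[0,1]$ and $x(t)=t$. By Theorem~\ref{T:2}(b), if a closed inessential ideal $I$ is adjoined to $Y$, then the spectrum is continuous at every point of $x+I$. In the algebra of Theorem~\ref{T:main}, every non-empty compact subset of $[0,1]$ is a limit spectrum at $x$ itself. The choice $\{0\}$ shows that even the spectral radius is discontinuous at $x$. At the other extreme, the unilateral shift in $\mathcal L(l^2)$ is a point of continuity in every spectrum-preserving extension, since for it $\sigma^\pm$ is dense in $\sigma$.
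\end{example}

\section{Discontinuity without extension}

On the following sequence spaces, the criteria of Theorems~\ref{T:1} and~\ref{T:3} account for all discontinuities. For $l^2$ the result is a form of the theorem of Conway and Morrel \cite{conmor79}. For the other spaces the point is the ``if'' part, since the ``only if'' part is standard on any Banach space.

\begin{theorem} Let $X$ be $c_0$ or $l^p$, $1<p<\infty$. The spectrum is discontinuous at $T\in\mathcal L(X)$ if and only if some open disk $D$ meets $\sigma(T)$, contains no component of $\sigma(T)$, and contains no $\lambda$ for which $\lambda-T$ is semi-Fredholm of non-zero index.
\end{theorem}

\begin{proof} If $T_n\to T$ and $D$ meets $\sigma(T)$ but no $\sigma(T_n)$, then $D$ has the stated properties, by Newburgh's Theorem and the stability of the index.

For the converse we first show that $\Gamma=\{\lambda:\lambda-T\text{ is not semi-Fredholm}\}$ is free. Let $c_1,\dots,c_m$, $V$ and $\eta$ be given. Identify $X^m$ with $X$ so that $N$ is diagonal, with entries $d_k\in\{c_1,\dots,c_m\}$. Choose $e_k,u_k\in X$ and $\psi_k,\phi_k\in X'$ of norm one, with $\psi_k(e_k)=\phi_k(u_k)=1$, so that the pairs $(e_1,\psi_1),(u_1,\phi_1),(e_2,\psi_2),\dots$ are supported in successive disjoint finite intervals, and so that for $\lambda\in V$
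\[\|(T-d_k)e_k\|\le2^{-k}\eta,\quad\|\phi_k(T-d_k)\|\le2^{-k}\eta,\quad|\psi_k((\lambda-T)^{-1}u_l)|\le2^{-k-l}\eta.\]
This is done inductively. Neither $T-d_k$ nor its adjoint is bounded below on a closed subspace of finite codimension, and finitely supported vectors are dense in $X$ and $X'$. So the first two conditions can be met with supports as far out as we please. The third then holds if each new support is far enough out, because the sets $\{(\lambda-T)^{-1}u_l:\lambda\in V\}\subset X$ and $\{\psi_k(\lambda-T)^{-1}:\lambda\in V\}\subset X'$ coming from earlier choices are compact, and so have uniformly small tails. The maps $e\zeta=\sum\zeta_ke_k$, $u\zeta=\sum\zeta_ku_k$, $\psi\xi=(\psi_k(\xi))$ and $\phi\xi=(\phi_k(\xi))$ are contractions satisfying \eqref{R:4}.

Now let $D$ be as in the statement. If $D\cap\sigma(T)\subseteq\Gamma$, apply Theorem~\ref{T:3} with $K=\sigma(T)\setminus D$. Otherwise $\mu-T$ is Fredholm of index zero for some $\mu\in D\cap\sigma(T)$, so $\mu\notin\sigma(T-a)$ for some finite rank operator $a$. Since $\{\mu\}$ is not a component of $\sigma(T)$, we have $\mu\in\acc\sigma(T)$, and Theorem~\ref{T:1}(a) applies.
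\end{proof}

A $C^*$-algebra is \emph{scattered} if its self-adjoint elements have countable spectra or, equivalently, if all its elements do (see \cite[Theorem 1.4]{ghakos16} and \cite[Section 8]{shutur12}). Shulman and Turovskii \cite[Theorem 9.7]{shutur12} show that the spectrum is continuous when all primitive quotients are scattered. T. Shulman \cite[Theorem A]{shu17} shows that the spectral radius is continuous on a $C^*$-algebra exactly when the algebra is of type I. By filling a hole in an irreducible representation we obtain the corresponding characterization for the spectrum.

\begin{theorem} The spectrum is continuous on a unital $C^*$-algebra $A$ if and only if $\pi(A)$ is scattered for every irreducible representation $\pi$ of $A$.
\end{theorem}

\begin{proof} Only necessity needs proof. Suppose the spectrum is continuous and some $\pi(A)$ is not scattered. By \cite{shu17}, $A$ is of type I, so $\pi(A)$ contains the compact operators. An uncountable compact subset of $\mathbb R$ maps continuously onto an interval, so $\pi(A)$ contains a self-adjoint $h$ with spectrum $[0,2\pi]$. Choose a separable reducing subspace on which $h$ has the same spectrum. By the Weyl--von Neumann Theorem, after a compact self-adjoint perturbation $h$ acts there as multiplication by $t$ on $L^2[0,2\pi]$. Lift $h$ to a self-adjoint $h_0\in A$, and put $x=\exp(ih_0)$ and $U=\pi(x)$. The projection $P$ onto the constant functions in $L^2[0,2\pi]$ satisfies $PU^kP=0$ for $k\ne0$. Hence $P(\lambda-U)^{-1}UP=-P$ for $|\lambda|<1$. With $Z_s=U(1-sP)$ this gives
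\begin{equation}\label{R:7}
(\lambda-Z_s)(\lambda-U)^{-1}UP=(1-s)UP,\qquad|\lambda|<1.
\end{equation}

Let $p\in A$ be a contraction with $\pi(p)=P$, and let $\Delta=\{\lambda:|\lambda|\le\frac12\}$. Starting with $z_0=x$, we construct $z_n\in A$ with $\pi(z_n)=Z_{1-2^{-n}}$ and $\sigma(z_n)\cap\Delta=\emptyset$. Given $z_n$, put $b(\lambda)=p(\lambda-z_n)^{-1}xp$ for $\lambda\in\Delta$. By \eqref{R:7}, $\pi(b(\lambda))=-2^nP$. As $k$ runs through an approximate unit of positive contractions for $\ker\pi$, we have $\|b(\mathbf 1-k)\|\to\|\pi(b)\|$, uniformly for $b$ in a compact set. Choose $k$ with $\|b(\lambda)(\mathbf 1-k)\|<2^{n+1}$ on $\Delta$, and put
\[z_{n+1}=z_n-2^{-n-1}xp(\mathbf 1-k)p.\]
This has the required image under $\pi$. For $\lambda\in\Delta$, the element $(\lambda-z_n)^{-1}xp(\mathbf 1-k)p$ has the same spectral radius as $b(\lambda)(\mathbf 1-k)$. So $\lambda-z_{n+1}$ is invertible by \eqref{R:2}.

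Since $\|z_{n+1}-z_n\|\le2^{-n-1}$, the sequence converges to some $z$. Now $\pi(z)=U(1-P)$ is not invertible, so $0\in\sigma(z)$, while no $\sigma(z_n)$ meets $\Delta$. This contradicts continuity at $z$.
\end{proof}

\end{document}
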